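\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmbis}{Theorem 1 bis}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\soup}{\mathcal{L}_{1/2}}
\newcommand{\occ}{\widehat{\mathcal{L}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Edge crossings and the sign of the GFF]
{From edge crossings to the sign of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60G15, 60G60, 60J27}
\keywords{Gaussian free field, loop soup, loop clusters, isomorphism theorem}

\begin{abstract}
Lupu proved that on a transient network the loop soup of parameter
$\frac12$ can be coupled with the Gaussian free field so that the
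occupation field is half the square of the field and the field has a
constant sign on each cluster of loops. We give a short self-contained
proof, for finite and infinite networks. We add a Poisson variable to the
number of crossings of each edge, and read off from Le Jan's generating
function that the sums are distributed as Poisson variables which vanish
wherever the free field changes sign. The coupling follows at once. No
metric graph, random current or random cluster model is used, and the law
of the signs is not needed. We also deduce Lupu's explicit construction of
the field from the loops.
\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

This section fixes the setting, recalls the theorem to be proved and
compares our argument with the earlier ones.

Let $\mathcal{G}=(V,E)$ be a connected, locally finite, simple graph,
finite or countable, with conductances $C(e)>0$ and a killing measure
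$\kappa\geq 0$. We write $C(x,y)=C(e)$ if $e=\{x,y\}\in E$, and $C(x,y)=0$
if $x$ and $y$ are not neighbours. The process $(X_t)_{0\leq t<\zeta}$
jumps from $x$ to $y$ at rate $C(x,y)$ and is killed at $x$ at rate
$\kappa(x)$. Thus it leaves $x$ at the total rate
\[
\lambda(x):=\kappa(x)+\sum_{y\in V}C(x,y).
\]
Its lifetime $\zeta\leq+\infty$ is the time of killing or of explosion.
Our only assumption is transience, which means that the Green's function
$G(x,y)=\E_x[\int_0^{\zeta}1_{X_t=y}\,dt]$ is finite. The Gaussian free
field is the centred Gaussian field on $V$ with covariance $G$.

Following \cite{LeJan11}, the loop measure is
\begin{equation}
\label{EqMu}
\mu(\cdot)=\sum_{x\in V}\int_0^{+\infty}
\mathbb{P}_x\big(t<\zeta,\ X_t=x,\ (X_r)_{0\leq r\leq t}\in\cdot\,\big)
\frac{dt}{t},
\end{equation}
and the loop soup $\soup$ is the Poisson point process of intensity
$\frac12\mu$. Let $\occ^x$ be the total time that its loops spend at the
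vertex $x$, and $N_e$ the total number of their jumps across the edge
$e=\{x,y\}$, in either direction. These variables are a.s.\ finite, with
means $\frac12G(x,x)$ and $C(e)G(x,y)$ (\cite{LeJan11}). The family
$\occ=(\occ^x)_{x\in V}$ is the occupation field. Two loops are in the same
cluster if they are linked by a finite chain of loops, each sharing a
vertex with the next. As sets of vertices, the clusters are the connected
components of $(V,\{e\in E\mid N_e>0\})$.

Le Jan identified $\occ$ in law with half the square of the free field
(\cite{LeJan11}, Chapter 5). Lupu then related the sign of the field to
the loops (\cite{Lupu16}, Theorem 1):

\begin{thm}[Lupu]
\label{ThmCoupling}
The loop soup $\soup$ and a Gaussian free field $\phi$ can be defined on
one probability space in such a way that, almost surely,
\begin{itemize}
\item $\occ^x=\frac12\phi_x^2$ at every vertex $x$;
\item $\phi$ has a constant sign on each cluster of $\soup$.
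\end{itemize}
\end{thm}

The first proof (\cite{Lupu16}, Section 2) replaces the edges by
intervals. It requires the Brownian loops on the resulting metric graph,
their trace on $V$, the isomorphism in this setting, the continuity of
their occupation field and a description of its zeros. The discrete proofs
that we know of go through Theorem 1 bis below, and so have to determine
the law of the signs. In \cite{Lupu16}, Section 4, this is done by
inclusion-exclusion and a resampling of the signs, followed on infinite
graphs by an approximation of the clusters and of their signs. Lawler
verifies the same construction on finite graphs in \cite{Lawler18}. On a
finite graph one can also combine three results: given $\occ$, the family
$N$ is a random current (\cite{Werner16}, \cite{LeJan17}); a random current
together with a Bernoulli percolation is an FK-Ising configuration
(\cite{LupuWerner16}, by a count of even subgraphs); and random signs on
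the FK clusters give the Ising model (\cite{EdwardsSokal88}).

In Section \ref{SecCoupling} we will prove Theorem \ref{ThmCoupling} by
matching one integer per edge. Let $\psi$ be a free field. The generating
function of $N_e$ is what it would be if $N_e$ were a Poisson variable of
mean $C(e)\psi_x\psi_y$, except that this ``mean'' can be negative. Its
absolute value depends only on $\psi^2$, so it can be read from the
occupation field. We may therefore add to $N_e$ a true Poisson variable
having this absolute value as its mean. The total mean
\[
C(e)\big(\psi_x\psi_y+|\psi_x\psi_y|\big)
\]
is non-negative, so the formal identity becomes an identity in law. It is
also zero when $\psi_x$ and $\psi_y$ have opposite signs, so no loop
crosses such an edge.

The generating function is due to Le Jan, and we include its proof. The
closest earlier computation is the first identity of Lemma 4.1 in
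\cite{Lupu16}, which is formula \eqref{EqMain} below for a finite graph and
$s=0$. The idea of opening extra edges at this rate comes from there, and
our Proposition \ref{PropLaw} is an integer-valued counterpart of the lemma
of \cite{LupuWerner16}. Poisson variables with the total mean above are
used in \cite{LST19} to invert the coupling. Our last step, sampling the
field from a conditional law, is also the last step of the metric graph
proof. What we add is the observation that Le Jan's formula gives the
identity in law directly, and that this identity is all the last step
needs. Everything that lies between these two ends in the earlier proofs
can be left out.

In Section \ref{SecExplicit} we will derive from the same identity the
explicit construction of the field (\cite{Lupu16}, Theorem 1 bis):

\begin{thmbis}[Lupu]
Given $\soup$, proceed as follows.
\begin{itemize}
\item Open the edges crossed by a loop. Open each other edge $\{x,y\}$
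independently with probability
$1-\exp\big(-2C(x,y)(\occ^x\occ^y)^{1/2}\big)$.
\item Give independent uniform signs to the components into which the open
edges partition $V$, and let $\sigma_x$ be the sign received by $x$.
\end{itemize}
Then $\phi_x:=\sigma_x(2\occ^x)^{1/2}$, $x\in V$, is a Gaussian free field.
\end{thmbis}

Lupu shows in addition that this construction agrees with the one on the
metric graph. We neither use nor reprove any statement about metric
graphs.

\section{Coupling through the numbers of crossings}
\label{SecCoupling}

Throughout, $\psi$ is a Gaussian free field on $\mathcal{G}$. For a real
function $f$ on the vertices and an edge $e=\{x,y\}$ we set
\[
J_e(f):=C(e)f_xf_y .
\]
We begin with Le Jan's formula (\cite{LeJan11}, Chapters 5 and 6; see also
\cite{LeJan17}, Section 3.2). It comes from the fact that both sides are
given by the same determinant.

\begin{lemma}[Le Jan]
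\label{LemLeJan}
Let $A\subseteq E$ be finite and $s\in[\frac12,1]^A$. For every measurable
$F\geq 0$ on $[0,+\infty)^V$,
\begin{equation}
\label{EqLeJan}
\E\Big[F(\occ)\prod_{e\in A}s_e^{N_e}\Big]
=\E\Big[F\big(\tfrac12\psi^2\big)
\exp\Big(\sum_{e\in A}(s_e-1)J_e(\psi)\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Each side is the integral of $F$ against a positive measure. By uniqueness
of Laplace transforms it is enough to take
$F(\ell)=\exp(-\sum_x\chi(x)\ell_x)$ with $\chi\geq 0$ finitely supported;
the case $\chi=0$ shows that both measures are finite. The variables under
the two expectations are then $\prod_{\gamma\in\soup}w(\gamma)$ and
$Z(\psi)$, where
\begin{align*}
w(\gamma)&:=\exp\Big(-\int\chi(\gamma(t))\,dt\Big)
\prod_{e\in A}s_e^{N_e(\gamma)},\\
Z(f)&:=\exp\Big(-\frac12\sum_{x}\chi(x)f_x^2
+\sum_{e\in A}(s_e-1)J_e(f)\Big),
\end{align*}
and $N_e(\gamma)$ counts the jumps of $\gamma$ across $e$.

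Let $U\subseteq V$ be a finite set containing the support of $\chi$ and the
endpoints of the edges of $A$. Let $Q$ be the $U\times U$ matrix with
diagonal entries $\lambda(x)$ and off-diagonal entries $-C(x,y)$. Let $Q'$
be obtained from $Q$ by adding $\chi$ to the diagonal and multiplying the
two entries of each $e\in A$ by $s_e$. Then $-Q$ generates $X$ killed on
leaving $U$. The matrix $-Q'$ generates the same process killed in addition
at rate $\chi$, and with probability $1-s_e$ at each jump across $e\in A$.
A path $\gamma$ survives this additional killing with probability
$w(\gamma)$. Both processes are transient, so the symmetric matrices $Q$
and $Q'$ are positive definite. By \eqref{EqMu},
\[
\int_{\gamma\subseteq U}(1-w)\,d\mu
=\int_0^{+\infty}\big(\Tr e^{-tQ}-\Tr e^{-tQ'}\big)\frac{dt}{t}
=\log\frac{\det Q'}{\det Q},
\]
where we applied $\int_0^{+\infty}(e^{-at}-e^{-bt})\frac{dt}{t}=\log\frac ba$
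to the eigenvalues.

Let $\psi^U$ be the centred Gaussian field on $U$ whose covariance is the
killed Green's function $G_U=Q^{-1}$. Then
\begin{equation}
\label{EqDet}
\E\Big[\prod_{\gamma\in\soup,\ \gamma\subseteq U}w(\gamma)\Big]
=\exp\Big(-\frac12\int_{\gamma\subseteq U}(1-w)\,d\mu\Big)
=\Big(\frac{\det Q}{\det Q'}\Big)^{1/2}
=\E\big[Z(\psi^U)\big].
\end{equation}
The first equality is the exponential formula for Poisson point processes.
The last one is a Gaussian integral, because
$Z(f)=\exp(-\frac12\langle f,(Q'-Q)f\rangle)$. So far we have only used
$0\leq s_e\leq 1$.

If $V$ is finite, take $U=V$. Otherwise let $U$ increase to $V$. Every loop
has a finite range, so the left-hand side of \eqref{EqDet} tends to that of
\eqref{EqLeJan} by dominated convergence. As $G_U$ increases to $G$,
$Z(\psi^U)$ converges in law to $Z(\psi)$. The expectations converge too,
since \eqref{EqDet} applied to $2\chi$ and $2s-1$ gives
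$\E[Z(\psi^U)^2]\leq 1$.
\end{proof}

We now introduce two families of integers indexed by $E$.
\begin{itemize}
\item Given $\soup$, the $M_e$ are independent Poisson variables with means
$J_e\big((2\occ)^{1/2}\big)$.
\item Given $\psi$, the $K_e$ are independent Poisson variables with means
$J_e(\psi)+|J_e(\psi)|$.
\end{itemize}
A Poisson variable of mean $0$ equals $0$. Hence a.s., for every edge
$e=\{x,y\}$,
\begin{equation}
\label{EqSign}
K_e>0\quad\Longrightarrow\quad\psi_x\psi_y>0.
\end{equation}

\begin{proposition}
\label{PropLaw}
The pairs $(\occ,N+M)$ and $(\frac12\psi^2,K)$ have the same law.
\end{proposition}

\begin{proof}
Take $A$, $s$ and $F$ as in Lemma \ref{LemLeJan}, with $F$ bounded. We
integrate over $M$, which produces a function of $\occ$, then apply the
lemma, and finally recognize the generating function of $K$ given $\psi$:
\begin{equation}
\label{EqMain}
\begin{split}
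\E\Big[F(\occ)&\prod_{e\in A}s_e^{N_e+M_e}\Big]\\
&=\E\Big[F(\occ)\exp\Big(\sum_{e\in A}(s_e-1)J_e\big((2\occ)^{1/2}\big)\Big)
\prod_{e\in A}s_e^{N_e}\Big]\\
&=\E\Big[F\big(\tfrac12\psi^2\big)
\exp\Big(\sum_{e\in A}(s_e-1)\big(|J_e(\psi)|+J_e(\psi)\big)\Big)\Big]\\
&=\E\Big[F\big(\tfrac12\psi^2\big)\prod_{e\in A}s_e^{K_e}\Big].
\end{split}
\end{equation}
The two ends are power series in $s$ that converge on $[-1,1]^A$ and agree
on $[\frac12,1]^A$, so they have the same coefficients. Since $A$ and $F$
are arbitrary, the two laws coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCoupling}]
Let $R(\ell,k;\cdot)$ be a regular conditional law of $\psi$ given
$(\frac12\psi^2,K)=(\ell,k)$. It exists because $\mathbb{R}^V$ is a Polish
space. Sample $\soup$ and $M$, and then sample $\phi$ according to
$R(\occ,N+M;\cdot)$. By Proposition \ref{PropLaw},
\[
(\phi,\occ,N+M)\stackrel{(d)}{=}\big(\psi,\tfrac12\psi^2,K\big).
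\]
So $\phi$ is a Gaussian free field and $\occ=\frac12\phi^2$ a.s. If a loop
crosses $e=\{x,y\}$, then $N_e+M_e>0$, and \eqref{EqSign} gives
$\phi_x\phi_y>0$. Every cluster is connected by such edges, so the sign of
$\phi$ is constant on it.
\end{proof}

\section{Explicit construction of the field}
\label{SecExplicit}

In this section we prove Theorem 1 bis. On a finite graph this amounts to
identifying the conditional law $R$, which we do by the argument of Edwards
and Sokal \cite{EdwardsSokal88}. Infinite graphs are then reached by
monotone convergence of moments.

\begin{lemma}
\label{LemSigns}
Let $V$ be finite. Given $(\frac12\psi^2,K)$, the signs of $\psi$ on the
connected components of $(V,\{e\in E\mid K_e>0\})$ are independent and
uniform.
\end{lemma}

\begin{proof}
The density of $\psi$ is proportional to
$\exp(-\frac12\sum_x\lambda(x)f_x^2+\sum_eJ_e(f))$. So the density of
$(\psi,K)$ at $(f,k)$ is proportional to
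\[
\exp\Big(-\frac12\sum_{x\in V}\lambda(x)f_x^2-\sum_{e\in E}|J_e(f)|\Big)
\prod_{e\in E}\frac{\big(J_e(f)+|J_e(f)|\big)^{k_e}}{k_e!},
\]
with $0^0=1$. Fix $k$ and the values $|f_x|>0$. This expression is zero if
$f$ changes sign along an edge with $k_e>0$, and it takes one and the same
value for all other choices of signs.
\end{proof}

\begin{proof}[Proof of Theorem 1 bis]
Suppose first that $V$ is finite. Given $\soup$, the probability of
$M_e>0$ is the opening probability in the statement. We may thus take the
open edges to be those with $N_e+M_e>0$. By Lemma \ref{LemSigns}, $\phi$ is
then sampled according to $R(\occ,N+M;\cdot)$, and we have seen that this
gives a Gaussian free field.

If $V$ is infinite, let $(U_n)$ be finite connected sets increasing to $V$.
The loops contained in $U_n$ form the loop soup of the finite network
induced on $U_n$, with the conductances of the outgoing edges added to the
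killing measure. Let $\occ_n$ be their occupation field, and $\phi^n$ the
field constructed from them. By the finite case, $\phi^n$ has the law of
$\psi^{U_n}$. We also write $\occ_\infty=\occ$ and $\phi^\infty=\phi$.

We realize the extra openings for all $n\leq\infty$ with a single family
$(\xi_e)_{e\in E}$ of i.i.d.\ exponential variables of mean $1$,
independent of $\soup$: at stage $n$ we open $e$ when
$\xi_e<J_e\big((2\occ_n)^{1/2}\big)$. As $n\to+\infty$, $\occ_n$ increases
to $\occ$. Since the inequality is strict, the set of open edges increases
to that of stage $\infty$.

Let $x_1,\dots,x_m$ be vertices, not necessarily distinct. Let $B_n$ be the
event that $\{1,\dots,m\}$ can be split into pairs $\{i,j\}$ with $x_i$ and
$x_j$ in the same open component at stage $n$. Averaging over the signs, we
get for all large $n$ and for $n=\infty$
\[
\E\big[\phi^n_{x_1}\cdots\phi^n_{x_m}\big]
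=\E\Big[1_{B_n}\prod_{i=1}^m\big(2\occ_n^{x_i}\big)^{1/2}\Big].
\]
The products are integrable because $\occ$ has the law of $\frac12\psi^2$.
A connection uses finitely many edges, so $B_n$ increases to $B_\infty$. By
monotone convergence, the moments of $\phi$ are the limits of those of
$\psi^{U_n}$. These limits are the moments of $\psi$, as $G_{U_n}$ tends to
$G$. A Gaussian vector is determined by its moments, so $\phi$ has the law
of $\psi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EdwardsSokal88}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and
Monte Carlo algorithm.
\emph{Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem{Lawler18}
G.~F. Lawler.
Topics in loop measures and the loop-erased walk.
\emph{Probab. Surv.}, 15:28--101, 2018. arXiv:1709.07531.

\bibitem{LeJan11}
Y.~Le~Jan.
\emph{Markov paths, loops and fields}.
Lecture Notes in Math. 2026. Springer, 2011.

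\bibitem{LeJan17}
Y.~Le~Jan.
Markov loops, coverings and fields.
\emph{Ann. Fac. Sci. Toulouse Math.}, 26, 2017. arXiv:1602.02708.

\bibitem{Lupu16}
T.~Lupu.
From loop clusters and random interlacements to the free field.
\emph{Ann. Probab.}, 44(3):2117--2146, 2016. arXiv:1402.0298.

\bibitem{LST19}
T.~Lupu, C.~Sabot and P.~Tarr\`es.
Inverting the coupling of the signed Gaussian free field with a loop-soup.
\emph{Electron. J. Probab.}, 24, 2019. arXiv:1701.01092.

\bibitem{LupuWerner16}
T.~Lupu and W.~Werner.
A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free
field.
\emph{Electron. Commun. Probab.}, 21, paper 13, 2016. arXiv:1511.05524.

\bibitem{Werner16}
W.~Werner.
On the spatial Markov property of soups of unoriented and oriented loops.
In \emph{S\'eminaire de Probabilit\'es XLVIII}. Springer, 2016.
arXiv:1508.03696.

\end{thebibliography}

\end{document}
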